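\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\title{Hook length property of $d$-complete posets via reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\PP{\mathcal{P}}
\newcommand\NN{\mathbb{N}}
\newcommand\wt{\operatorname{wt}}

\begin{document}

\begin{abstract}
Peterson and Proctor showed that the $P$-partition generating function of a $d$-complete poset is a product over its hook lengths. We derive this formula, and its multivariate refinement, directly from the three axioms for these posets. Toggling along a diagonal acts on weights as a reflection, so the generating function is a product whose exponents are vectors of norm $2$. A minimality argument applied to this product then shows that the exponents are the hooks. The proof needs no classification, no Lie theory and no computer.
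\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Frame, Robinson and Thrall \cite{FRT} found that a shape $\lambda$ with $n$ cells has exactly
\[
\frac{n!}{\prod_{x\in\lambda}h(x)}
\]
standard Young tableaux, where $h(x)$ is the size of the hook at $x$. Stanley \cite{Stanley} refined this count by showing that the reverse plane partitions of shape $\lambda$ have the generating function $\prod_{x\in\lambda}(1-q^{h(x)})^{-1}$. Reverse plane partitions are the $P$-partitions of the poset of cells, and the $P$-partitions of shifted shapes and of rooted forests are counted by products of the same form.

All three families belong to the class of $d$-complete posets, which Proctor \cite{Proctor1999,Proctor1999a} obtained from minuscule elements of Kac--Moody Weyl groups. These posets are defined by three local axioms, and their hook lengths by a recursion; both are recalled in Section~\ref{sec:prelim}.

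\begin{thm}[Peterson--Proctor]\label{thm:main}
If $P$ is a $d$-complete poset and $\PP(P)$ is its set of $P$-partitions, then
\[
\sum_{\sigma\in\PP(P)}q^{|\sigma|}=\prod_{x\in P}\frac{1}{1-q^{h(x)}}.
\]
\end{thm}

The original Lie-theoretic proof is presented in part in \cite{Proctor2014}, and other proofs were sketched by Nakada \cite{Nakada} and by Ishikawa and Tagawa \cite{IT}. Kim and Yoo \cite{KY} gave a complete proof by evaluating $q$-integrals, many of them by computer, for the 15 classes in Proctor's classification. Naruse and Okada \cite{NO} obtained a skew generalization from the equivariant $K$-theory of Kac--Moody flag varieties.

The most elementary earlier approach that we know, and the closest to ours, is that of Nguyen, Vulakh and Woodruff \cite{NVW}. They extend to $d$-complete posets the description of the RSK correspondence by toggles, which Pak \cite{Pak} had used for shapes; see also Hopkins's notes \cite{Hopkins} on ideas of Postnikov. Comparing volumes, they obtain a multivariate hook formula for linear extensions. Toggles are plainly invertible, and the main technical part of their proof is to show that the map is compatible with the hooks. For filters of minuscule posets, Garver, Patrias and Thomas \cite{GPT} had obtained the product formula from quiver representations, and had related toggles to reflections of the quiver.

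In this paper we give a short proof of Theorem~\ref{thm:main} and of its multivariate form. We keep the toggles, for which we claim no originality, and deduce their compatibility with the hooks from the fact that they give a bijection. The argument runs as follows.

Record the weight of a $P$-partition as the vector of its sums along diagonals. These vectors carry a symmetric bilinear form, and toggling a diagonal acts on them as a reflection. The generating function is therefore a product $\prod_{x\in P}(1-t^{\beta(x)})^{-1}$ in which $(\beta(x),\beta(x))=2$. A telescoping sum shows that the exponents $\beta(x)$ satisfy the hook recursion. What remains is the initial condition: if $u$ is the lowest element of its diagonal, then $\beta(u)$ should be the weight $\delta$ of the whole principal ideal of $u$. This ideal can be complicated, but we never have to examine it. Every $P$-partition that is nonzero on the diagonal of $u$ has weight at least $\delta$, so $\delta$ must be \emph{one} of the exponents, and hence $(\delta,\delta)=2$. Knowing this norm in every filter containing $u$ determines the effect of each reflection, and gives $\beta(u)=\delta$.

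That the hooks can be obtained by reflections is known \cite[Lemma~IV]{Proctor2014}; see also \cite[Section~2.2]{NO}. What we believe to be new is its derivation from the product itself, in Lemmas~\ref{lem:norm} and~\ref{lem:initial}. Every fact that we use is proved below, so the references serve only to give credit.

Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:diag} derives the local facts that we need from the axioms. In Section~\ref{sec:reflect} we write the generating function as a product and reduce Theorem~\ref{thm:main} to the evaluation of its exponents, which is carried out in Section~\ref{sec:eval}.

\section{Preliminaries}\label{sec:prelim}

This section fixes our notation. The definitions are the standard ones; see \cite{Proctor1999,PS} for background.

\subsection{Basic definitions and notation}

All posets are finite, and $\NN=\{0,1,2,\dots\}$. We write $x\lessdot y$ if $y$ covers $x$, and then call $y$ an \emph{upper cover} of $x$ and $x$ a \emph{lower cover} of $y$. A subset of a poset $P$ is \emph{convex} if it contains the interval $[x,y]$ whenever it contains $x$ and $y$. It is a \emph{filter} if it is closed upwards. The covering relations of a convex subset, in particular of a filter, are the covering relations of $P$ between its elements.

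A \emph{$P$-partition} is an order-reversing map $\sigma:P\to\NN$. We write $\PP(P)$ for the set of these maps and put $|\sigma|=\sum_{x\in P}\sigma(x)$.

\subsection{$d$-complete posets}

For $k\ge3$, the \emph{double-tailed diamond} $d_k(1)$ consists of two incomparable elements, called its \emph{sides}, a chain of $k-2$ elements below both, and a chain of $k-2$ elements above both, called its \emph{neck}. An interval isomorphic to $d_k(1)$ is a \emph{$d_k$-interval}, and a $d_3$-interval is a \emph{diamond}. A \emph{$d_k^-$-convex set} is a convex set isomorphic to $d_k(1)$ with its maximum removed. We omit $k$ when its value does not matter.

\begin{defn}
A poset is \emph{$d$-complete} if the following hold for all $k\ge3$.
\begin{itemize}
\item[(D1)] For each $d_k^-$-convex set $I$, some element $z$ covers the maximal elements of $I$ and makes $I\cup\{z\}$ a $d_k$-interval.
\item[(D2)] If $[w,z]$ is a $d_k$-interval, then all lower covers of $z$ lie in $[w,z]$.
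\item[(D3)] No two $d_k^-$-convex sets differ only in their minimal elements.
\end{itemize}
\end{defn}

Let $[w,z]$ be a $d_k$-interval. We call $w$ a \emph{bottom}, $z$ a \emph{top}, and $[w,z]\setminus\{w,z\}$ the \emph{interior}. Exactly two elements of $[w,z]$ cover $w$ or are covered by $z$, and we call them the \emph{flanks}. If $k=3$, the flanks are the sides. If $k\ge4$, the interior is a $d_{k-1}$-interval with the same sides, and the flanks are its bottom and top. In particular, an element lies in the neck of some $d$-interval if and only if it is a top.

\begin{defn}\label{def:hook}
The \emph{hook length} $h(z)$ of an element $z$ of a $d$-complete poset is given by the following recursion.
\begin{enumerate}
\item If $z$ is not a top, then $h(z)=|\{v:v\le z\}|$.
\item If $[w,z]$ is a $d$-interval with sides $x$ and $y$, then $h(z)=h(x)+h(y)-h(w)$.
\end{enumerate}
The interval in (2) is determined by $z$, by Lemma~\ref{lem:local}(d) below.
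\end{defn}

From now on $P$ is a fixed $d$-complete poset, not necessarily connected.

\section{Some properties of diagonals}\label{sec:diag}

In this section we divide $P$ into diagonals and describe the elements next to a diagonal. Both lemmas are known in substance; compare \cite[Section~3]{Proctor1999}, \cite[Section~8]{Proctor1999a}, \cite{PS,Stembridge} and \cite[Section~3]{NVW}. The arguments for parts (a) and (b) of the first lemma are the ones given in \cite{NVW}.

\begin{lem}\label{lem:local}
The following statements hold in $P$.
\begin{enumerate}
\item[(a)] No element has three upper covers.
\item[(b)] If $[w,z]$ is a $d$-interval, then all upper covers of $w$ lie in $[w,z]$.
\item[(c)] An element that has two upper covers, or is covered by a bottom, is a bottom.
\item[(d)] Two $d$-intervals with the same top or the same bottom are equal.
\end{enumerate}
\end{lem}

\begin{proof}
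(a) Call three distinct elements a \emph{triangle} if any two of them have a common lower cover. By (D1) and (D2), each pair in a triangle is the full set of lower covers of some element. The three elements so obtained are distinct and again form a triangle. Repeating this would give an infinite ascending chain, so there are no triangles. Three upper covers of one element would form a triangle.

(b) For a diamond this follows from (a). Otherwise let $[x,y]$ be the interior, and suppose that $w\lessdot v\ne x$. By (D1) some element covers both $v$ and $x$, and by induction it lies in $[x,y]$. Hence $v\in[w,z]$, whereas $x$ is the only upper cover of $w$ in $[w,z]$.

(c) An element with two upper covers is a bottom by (D1). If the only upper cover of $a$ is the bottom of a $d_k$-interval $J$, then $J\cup\{a\}$ is an interval and hence a $d_{k+1}^-$-convex set, so (D1) applies again.

(d) Let the intervals be $[w,z]$ and $[w',z']$. By (D2) or (b), either both are diamonds with the same sides, or their interiors are $d$-intervals with the same top or the same bottom. By induction on the size, the interiors are equal in both cases. Then (D3) gives $w=w'$.

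Suppose that $z\ne z'$. If the intervals are diamonds with sides $x$ and $y$, then $\{x,z,z'\}$ and $\{y,z,z'\}$ violate (D3). Otherwise let $v$ be the top of the common interior. Its upper covers are exactly $z$ and $z'$, so by (c) and (D2),
\begin{equation}\label{eq:bad}
\text{$v$ is both a top and a bottom, and its upper covers cover only $v$.}
\end{equation}
Now take $v$ minimal in $P$ subject to \eqref{eq:bad}, and let $J$ be a $d$-interval with bottom $v$. A lower cover $a$ of $v$ has no other upper cover $b$, since by (D1) some element would cover both $v$ and $b$. Thus $J\cup\{a\}$ is a $d^-$-convex set, and by (D3) the element $v$ has only one lower cover $a$. So $v$ is the top of a $d$-interval that is not a diamond, and $a$ is the top of its interior. By (c), $a$ is also a bottom. Hence $a$ satisfies \eqref{eq:bad}, contrary to the minimality of $v$.
\end{proof}

By Lemma~\ref{lem:local}(d), $P$ is partitioned into maximal sequences $c_0<c_1<\dots<c_r$, with $r\ge0$, in which each $[c_{j-1},c_j]$ is a $d$-interval. These are Proctor's color classes, and following \cite{NVW} we call them \emph{diagonals}. An element is the least in its diagonal if and only if it is not a top. No element covers another element of its own diagonal. Two diagonals are \emph{adjacent} if an element of one covers an element of the other.

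\begin{lem}\label{lem:adjacent}
Let $p$ be a minimal element of a filter $F$, let $C$ be the diagonal of $p$, and write $C\cap F=\{p=c_0<c_1<\dots<c_r\}$. Then the elements of $F$ whose diagonals are adjacent to $C$ are precisely
\begin{itemize}
\item the two flanks of $[c_{j-1},c_j]$, for $1\le j\le r$, and
\item the upper covers of $c_r$, of which there is at most one.
\end{itemize}
\end{lem}

\begin{proof}
Since $c_r$ is not a bottom, it has at most one upper cover. Let $N$ be the set of listed elements. By (D2), Lemma~\ref{lem:local}(b) and the minimality of $p$, the set $N$ consists of the elements of $F$ that cover or are covered by some $c_j$. So their diagonals are adjacent to $C$. For the converse we use the following consequence of (D2) and Lemma~\ref{lem:local}(b):
\begin{equation}\label{eq:same}
\parbox{0.8\textwidth}{If $[w,z]$ is a $d$-interval, then the upper covers of $w$ and the lower covers of $z$ lie in its interior and meet the same diagonals.}
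\end{equation}
Indeed, for a diamond both sets consist of the sides, and otherwise they are the bottom and the top of the interior.

Let $D$ be a diagonal that is adjacent to $C$ and meets $F$. Among the covering relations $a\lessdot b$ with one end in $C$ and the other in $D$, choose one with $a$ maximal. If $a\notin F$, then $a$ is not the greatest element of its diagonal, so there is a $d$-interval $[a,z]$. By \eqref{eq:same}, $z$ covers some $b'>a$ in the diagonal of $b$, contrary to the choice of $a$. Thus $a,b\in F$, and $D$ meets $N$.

To conclude that $D\cap F\subseteq N$, it suffices to show that $w\in N$ if and only if $z\in N$, for every $d$-interval $[w,z]\subseteq F$. If $C$ contains an upper cover of $w$ or a lower cover of $z$, then both $w$ and $z$ lie in $N$ by \eqref{eq:same}. Assume that it contains neither.

If $z\in N$, then $z\lessdot c_j$ for some $j\ge1$, and $z$ does not cover $c_{j-1}$. So the interior of $[c_{j-1},c_j]$ is a $d$-interval with top $z$. If $w\in N$, then $c_j\lessdot w$ for some $j$, where $j<r$ by Lemma~\ref{lem:local}(c), and $c_{j+1}$ does not cover $w$. So the interior of $[c_j,c_{j+1}]$ is a $d$-interval with bottom $w$. In either case this interior is $[w,z]$ by Lemma~\ref{lem:local}(d), so both $w$ and $z$ are among the listed flanks.
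\end{proof}

\section{$P$-partition generating functions and reflections}\label{sec:reflect}

In this section we write the generating function as a product, without reference to hooks. We then reduce Theorem~\ref{thm:main} to a statement about the exponents.

Let $\Lambda$ be the free abelian group with a basis vector $e_C$ for each diagonal $C$ of $P$. Give it the symmetric bilinear form
\[
(e_C,e_D)=\begin{cases}2&\text{if $C=D$,}\\ -1&\text{if $C$ and $D$ are adjacent,}\\ 0&\text{otherwise.}\end{cases}
\]
For $v\in C$ put $\alpha_v=e_C$, and define the \emph{reflection} $s_v:\Lambda\to\Lambda$ by
\[
s_v\gamma=\gamma-(\gamma,\alpha_v)\alpha_v.
\]
Since $(\alpha_v,\alpha_v)=2$, the map $s_v$ preserves the form. If $F$ is a filter, the \emph{weight} of $\sigma\in\PP(F)$ is
\[
\wt(\sigma)=\sum_{v\in F}\sigma(v)\alpha_v\in\Lambda.
\]

The next lemma is the toggle step of \cite{Pak,NVW}, expressed in this notation.

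\begin{lem}\label{lem:toggle}
Let $p$ be a minimal element of a filter $F$. There is a bijection $\sigma\mapsto(a,\tau)$ from $\PP(F)$ to $\NN\times\PP(F\setminus\{p\})$ such that
\begin{equation}\label{eq:toggle}
\wt(\sigma)=a\alpha_p+s_p\wt(\tau).
\end{equation}
\end{lem}

\begin{proof}
Let $C$ and $c_0,\dots,c_r$ be as in Lemma~\ref{lem:adjacent}, and let $N$ be the set of elements listed there. Fix $\rho\in\PP(F\setminus C)$. For $0\le j\le r$ let $m_j$ be the maximum of $\rho$ on the upper covers of $c_j$, or $0$ if there are none. For $1\le j\le r$ let $M_j$ be the minimum of $\rho$ on the lower covers of $c_j$. All these covers lie in $F\setminus C$. The extensions $\sigma\in\PP(F)$ of $\rho$ are described by
\[
m_0\le\sigma(c_0),\qquad m_j\le\sigma(c_j)\le M_j\quad(1\le j\le r),
\]
and the extensions $\tau\in\PP(F\setminus\{p\})$ by $m_j\le\tau(c_j)\le M_j$ for $1\le j\le r$. Hence the formulas
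\[
a=\sigma(c_0)-m_0,\qquad \tau(c_j)=m_j+M_j-\sigma(c_j)\quad(1\le j\le r),
\]
taken for all $\rho$, define a bijection.

If $x$ and $y$ are the flanks of $[c_{j-1},c_j]$, then $m_{j-1}+M_j=\rho(x)+\rho(y)$. For a diamond this is the identity $\max(b,b')+\min(b,b')=b+b'$. Otherwise one flank is the only upper cover of $c_{j-1}$ and the other is the only lower cover of $c_j$. Adding these equations and $m_r$ gives $\sum_{j=0}^r m_j+\sum_{j=1}^r M_j=\sum_{v\in N}\rho(v)$. Therefore
\[
\sum_{j=0}^r\sigma(c_j)=a+\sum_{v\in N}\tau(v)-\sum_{j=1}^r\tau(c_j).
\]
By Lemma~\ref{lem:adjacent} we have $(\wt(\tau),\alpha_p)=2\sum_{j=1}^r\tau(c_j)-\sum_{v\in N}\tau(v)$, so this is the $e_C$-coordinate of \eqref{eq:toggle}. The other coordinates agree because $\sigma=\tau$ outside $C$.
\end{proof}

List the elements of $P$ as $p_1,\dots,p_n$ so that $p_i<p_j$ implies $i<j$. Then $F_i=\{p_i,\dots,p_n\}$ is a filter in which $p_i$ is minimal. Write $\alpha_i=\alpha_{p_i}$ and $s_i=s_{p_i}$, and define
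\[
\beta_{i,j}=s_is_{i+1}\cdots s_{j-1}\alpha_j\quad(i\le j),\qquad \beta(p_j)=\beta_{1,j},
\]
where $\beta_{j,j}=\alpha_j$. Since reflections preserve the form,
\begin{equation}\label{eq:norm}
(\beta_{i,j},\beta_{i,j})=2.
\end{equation}

\begin{thm}\label{thm:product}
For each $i$ there is a bijection $\sigma\mapsto(a_i,\dots,a_n)$ from $\PP(F_i)$ to $\NN^{n-i+1}$ such that
\[
\wt(\sigma)=a_i\beta_{i,i}+a_{i+1}\beta_{i,i+1}+\dots+a_n\beta_{i,n}.
\]
In particular, each $\beta_{i,j}$ is the weight of a nonzero element of $\PP(F_i)$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:toggle} to $p_i,p_{i+1},\dots,p_n$ in turn. For the last assertion take the preimage of a unit vector, and note that $\beta_{i,j}\ne0$ by \eqref{eq:norm}.
\end{proof}

Define the \emph{hook vector} $H(z)\in\Lambda$ by the recursion of Definition~\ref{def:hook}, with each element $v$ counted as $\alpha_v$. Thus $H(z)=\sum_{v\le z}\alpha_v$ if $z$ is not a top, and $H(z)=H(x)+H(y)-H(w)$ if $[w,z]$ is a $d$-interval with sides $x$ and $y$. The coordinates of $H(z)$ add up to $h(z)$. The following theorem is proved in Section~\ref{sec:eval}.

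\begin{thm}\label{thm:exponents}
For every $x\in P$ we have $\beta(x)=H(x)$.
\end{thm}

It implies the hook length formula in its multivariate form. Take a variable $t_C$ for each diagonal, and write $t^\gamma=\prod_C t_C^{\gamma_C}$ for $\gamma=\sum_C\gamma_Ce_C$.

\begin{thm}\label{thm:colored}
Every $d$-complete poset $P$ satisfies
\[
\sum_{\sigma\in\PP(P)}t^{\wt(\sigma)}=\prod_{x\in P}\frac1{1-t^{H(x)}}.
\]
Setting every $t_C$ equal to $q$ gives Theorem~\ref{thm:main}.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:product} with $i=1$, each $t^{\beta(x)}$ is a nonconstant monomial with nonnegative exponents, and the left side equals $\prod_{x\in P}(1-t^{\beta(x)})^{-1}$. Now apply Theorem~\ref{thm:exponents}.
\end{proof}

\begin{exam}
Let $P=d_4(1)$, with $p_1<p_2<p_3,p_4<p_5<p_6$. The diagonals are $\{p_1,p_6\}$, $\{p_2,p_5\}$, $\{p_3\}$ and $\{p_4\}$, and the second is adjacent to each of the others. In these coordinates the reflections give
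\[
(1,0,0,0),\quad(1,1,0,0),\quad(1,1,1,0),\quad(1,1,0,1),\quad(1,1,1,1),\quad(1,2,1,1)
\]
for $\beta(p_1),\dots,\beta(p_6)$. The coordinate sums $1,2,3,3,4,5$ are the hook lengths.
\end{exam}

\section{Evaluation of the exponents}\label{sec:eval}

In this section we prove Theorem~\ref{thm:exponents} by checking that $\beta$ obeys the two rules that define $H$.

\subsection{Elements that are not tops}

Suppose that $u=p_\ell$ is not a top. For $1\le i\le\ell$ put
\[
I_i=\{v\in F_i:v\le u\},\qquad \delta_i=\sum_{v\in I_i}\alpha_v.
\]

\begin{lem}\label{lem:norm}
For $1\le i\le \ell$ we have $(\delta_i,\delta_i)=2$.
\end{lem}

\begin{proof}
We compare vectors coordinatewise. The indicator function of $I_i$ belongs to $\PP(F_i)$ and has weight $\delta_i$. By Theorem~\ref{thm:product}, $\delta_i=\sum_j a_j\beta_{i,j}$ with $a_j\in\NN$ and $\beta_{i,j}\ge0$. Hence some $\beta_{i,j}\le\delta_i$ has a positive coordinate at the diagonal of $u$.

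By the same theorem, this $\beta_{i,j}$ is the weight of some $\sigma\in\PP(F_i)$, which must be positive somewhere on the diagonal of $u$. Since $u$ is the least element of its diagonal and $\sigma$ reverses order, $\sigma$ is positive on all of $I_i$. Thus $\beta_{i,j}\ge\delta_i$. So $\delta_i=\beta_{i,j}$, and \eqref{eq:norm} applies.
\end{proof}

\begin{lem}\label{lem:initial}
We have $\beta(u)=\sum_{v\le u}\alpha_v$.
\end{lem}

\begin{proof}
We claim that $\delta_i=s_i\delta_{i+1}$ for $i<\ell$. If $p_i<u$, then $\delta_i=\delta_{i+1}+\alpha_i$, and Lemma~\ref{lem:norm} gives
\[
2=2+2(\delta_{i+1},\alpha_i)+2.
\]
So $(\delta_{i+1},\alpha_i)=-1$, which is the claim. Otherwise $\delta_i=\delta_{i+1}$, and no element of $I_{i+1}$ lies above $p_i$. By Lemma~\ref{lem:adjacent}, every $v\in F_i$ with $(\alpha_v,\alpha_i)\ne0$ satisfies $v\ge p_i$. So $(\delta_{i+1},\alpha_i)=0$, which is again the claim.

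Since $\delta_\ell=\alpha_\ell$, we obtain $\delta_1=s_1\cdots s_{\ell-1}\alpha_\ell=\beta(u)$.
\end{proof}

\subsection{Tops}

The second rule comes from a standard telescoping sum for products of reflections.

\begin{lem}\label{lem:recursion}
If $[w,z]$ is a $d$-interval with sides $x$ and $y$, then $\beta(w)+\beta(z)=\beta(x)+\beta(y)$.
\end{lem}

\begin{proof}
Let $w=p_i$, $z=p_j$ and $\alpha=\alpha_i=\alpha_j$. For every $\ell$ we have
\[
s_1\cdots s_\ell\,\alpha-s_1\cdots s_{\ell-1}\,\alpha=-(\alpha,\alpha_\ell)\beta(p_\ell).
\]
Summing over $i\le\ell<j$ gives
\[
\beta(z)-\beta(w)=-2\beta(w)-\sum_{i<\ell<j}(\alpha,\alpha_\ell)\beta(p_\ell).
\]
The elements $p_\ell$ with $i<\ell<j$ lie in $F_i\setminus\{w\}$ and include both flanks of $[w,z]$, and none of them is greater than or equal to $z$. Apply Lemma~\ref{lem:adjacent} to $F_i$, with $c_0=w$ and $c_1=z$. It shows that in this range $(\alpha,\alpha_\ell)$ is $-1$ for these two flanks and $0$ otherwise. Hence $\beta(w)+\beta(z)$ is the sum of the values of $\beta$ at the flanks. For a diamond the flanks are the sides. Otherwise they are the bottom and the top of a smaller $d$-interval with the same sides, and we conclude by induction.
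\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponents}]
By Lemmas~\ref{lem:initial} and~\ref{lem:recursion}, $\beta$ satisfies the recursion that defines $H$. Therefore $\beta=H$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:colored} and~\ref{thm:main}.

\end{document}
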